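\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\WInd}{\widetilde{\Ind}}

\begin{document}
\title{Induced coactions and base change via slices of intertwiners}
\author{Claude}
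\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kitamura's base change theorem for coactions induced along proper homomorphisms of regular locally compact quantum groups, including the existence of these coactions. The induced C*-algebra is written down as a closed span of slices, and its defining properties are read off from the pentagon equation. We use no imprimitivity theorem, no Landstad duality and no factorization of the homomorphism. The proof also shows that the hypothesis on quantum homogeneous spaces in the base change theorem is always satisfied.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Induction of C*-dynamical systems from a closed subgroup goes back to Rieffel~\cite{Rieffel} and Green~\cite{Green}. Vaes~\cite{Vaes} extended it to closed quantum subgroups, and Nest--Voigt~\cite{NV} showed that it is compatible with coactions of quantum doubles. Kitamura~\cite{Kitamura} placed these results in a common framework, in which the inclusion of a subgroup is replaced by a proper homomorphism $\phi:H\to G$ of regular locally compact quantum groups.

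Two theorems are central to that framework. The first says that every left $H$-C*-algebra $(A,\alpha)$ has an induced left $G$-C*-algebra $\Ind_\phi A$ \cite[Theorem~4.3]{Kitamura}. The second, the base change theorem \cite[Theorem~5.3]{Kitamura}, concerns a commuting square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
F\ar[r]^-{\theta}\ar[d]_-{\jmath} & E\ar[d]^-{\imath}\\
H\ar[r]^-{\phi} & G
}}
\end{equation}
in which $\phi$ and $\theta$ are proper and $C^r_0(G)$ is canonically isomorphic to $\Ind_\theta\jmath^*C^r_0(H)$. It says that $\imath^*\Ind_\phi A$ is canonically isomorphic to $\Ind_\theta\jmath^*A$ for all $A$ if and only if this is so for $A=\C$.

The proofs in~\cite{Kitamura}, which are the only ones we know in this generality, factor $\phi$ into the dual of an open quantum subgroup~\cite{KKS} and a closed quantum subgroup. The two factors are treated separately and joined by induction in stages. For the closed factor, existence is quoted from~\cite{Vaes}, where it rests on induced Hilbert modules, an imprimitivity theorem and a quantum version of Landstad's theorem. Base change requires a factorization of the whole square, followed by another use of the imprimitivity bimodule and of Landstad's theorem.

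Here we prove both theorems without these tools. Let $V^G$ be the right regular multiplicative unitary of $G$, and let $V^\phi$ be its restriction to $H$. For an operator $v:L^2(H)\to L^2(G)$ intertwining $V^H$ with $V^\phi$, put $\gamma(v)=V^G_{12}v_2V^{\phi*}_{12}$. Let $I$ be the closed span of the slices of these operators. We show in Theorem~\ref{thm:existence} that
\[
\Ind_\phi A=\bigl[(\omega\otimes\id\otimes\id)\bigl(V^G_{12}(v_1\alpha(a)w_1^*)_{13}V^{G*}_{12}\bigr)\bigm| \omega\in\B(L^2(G))_*,\ v,w\in I,\ a\in A\bigr].
\]
The point is that every $H$-invariant multiplier $x$ satisfies the one-line identity
\[
(V^G_{12}x_{13}V^{G*}_{12})\,\gamma(v)_{12}=\gamma(v)_{12}\,(\id\otimes\alpha)(x).
\]
This gives both that the space above is an algebra and that it has the required strict continuity property.

For base change we start from $A=C^r_0(H)$, where the conclusion is the hypothesis on the square. Multiplying by fixed elements gives the conclusion for $\K(L^2(H))\otimes A$, and a linking algebra carries it to $A$. The case $A=\C$ is never assumed. Thus the two equivalent statements in Kitamura's theorem are both true (Theorem~\ref{thm:basechange}). This appears to be new; several sufficient conditions were given in \cite[Remark~5.7]{Kitamura}.

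Several ideas are borrowed. The space of intertwiners, the use of a dual coaction on it, and the characterization of induced coactions are due to Vaes. In his approach a space of the form $[I\alpha(A)I^*]$ is the crossed product to which Landstad's theorem is applied. Lemma~\ref{lem:regular} is the regularity argument of Baaj--Skandalis--Vaes~\cite{BSV}, and C*-algebras are defined through slices in a similar way by Neshveyev--Tuset~\cite{NT} and Baaj--Crespo~\cite{BC}. The passage through $\K(L^2(H))\otimes A$ is modelled on the duality of Baaj--Skandalis~\cite{BS}, and linking algebras come from~\cite{BGR}. The comparison map is Kitamura's. The proofs below quote only the general theory of quantum groups and no theorem on induction. We do not revisit the imprimitivity and $K$-theoretic results of~\cite{Vaes} and~\cite{Kitamura}.

The paper is arranged as follows. Section~\ref{sec:pre} lists the standard facts that we use. Section~\ref{sec:formal} contains the definition of induced coactions and two formal lemmas. Existence is proved in Section~\ref{sec:proper}, and base change in Section~\ref{sec:basechange}.

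\section{Preliminaries}\label{sec:pre}

Tensor products of C*-algebras are minimal, and non-degenerate $*$-homomorphisms are extended to multiplier algebras without comment. We use leg numbering and write $[X]$ for the closed linear span of $X$. For spaces of operators $X$ and $Y$, the symbol $X\otimes Y$ means the closed span of the elementary tensors. We identify $\M(\K(\HC)\otimes A)$ with the adjointable operators on $\HC\otimes A$. After representing $A$ faithfully, all our identities can be read as identities of operators between Hilbert spaces.

For a set $Z$ of operators $\HC\otimes\HC'\to\HC\otimes\HC''$, we put
\[
L(Z):=[(\omega\otimes\id)(z)\mid \omega\in\B(\HC)_*,\ z\in Z].
\]
Using rank one operators one sees that
\begin{equation}\label{eq:slice}
[\K(\HC)_1Z\K(\HC)_1]=\K(\HC)\otimes L(Z).
\end{equation}

\subsection{Quantum groups and homomorphisms}

Our references are~\cite{KV}, \cite{Kustermans} and~\cite{MRW}, and our conventions agree with~\cite{Kitamura}. A locally compact quantum group $G$ has a reduced C*-bialgebra $(C^r_0(G),\Delta_G)$ acting on $L^2(G)$, a universal one $(C^u_0(G),\Delta^u_G)$, and a quotient map $\lambda_G:C^u_0(G)\to C^r_0(G)$. We abbreviate $\K(L^2(G))$ to $\K(G)$. The left and right regular multiplicative unitaries $W^G$ and $V^G\in\M(\K(G)\otimes C^r_0(G))$ satisfy
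\[
\Delta_G(f)=W^{G*}f_2W^G=V^Gf_1V^{G*},
\]
and $V^G$ commutes with $C^r_0(\hat G)\otimes1$. If $J^G$ and $\hat J^G$ are the modular conjugations of $G$ and $\hat G$, and $U=\hat J^GJ^G$, then
\begin{equation}\label{eq:VW}
V^G_{21}=U_2W^GU_2^*.
\end{equation}
The unitary $V^G$ lifts to a unitary $\mathbb V\in\M(\K(G)\otimes C^u_0(G))$ with $(\id\otimes\Delta^u_G)\mathbb V=\mathbb V_{12}\mathbb V_{13}$.

A homomorphism $\phi:H\to G$ is given by a non-degenerate $*$-homomorphism $\phi^u:C^u_0(G)\to\M(C^u_0(H))$ that respects the comultiplications. We put $V^\phi:=(\id\otimes\lambda_H\phi^u)\mathbb V$, so that $V^{\id_G}=V^G$. The left and right coactions of $H$ on $C^r_0(G)$ by translation are determined by
\[
(\phi^*\Delta_G)\lambda_G=(\lambda_H\phi^u\otimes\lambda_G)\Delta^u_G,
\qquad
V^\phi\lambda_G(f)_1V^{\phi*}=(\lambda_G\otimes\lambda_H\phi^u)\Delta^u_G(f).
\]
We have the two pentagon equations
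\begin{align}
V^H_{23}V^\phi_{12}V^{H*}_{23}&=V^\phi_{12}V^\phi_{13},\label{eq:P1}\\
V^\phi_{23}V^G_{12}V^{\phi*}_{23}&=V^G_{12}V^\phi_{13}.\label{eq:P2}
\end{align}

\subsection{Coactions}

A left $H$-C*-algebra $(A,\alpha)$ is a C*-algebra with an injective non-degenerate $*$-homomorphism $\alpha:A\to\M(C^r_0(H)\otimes A)$ such that $(\id\otimes\alpha)\alpha=(\Delta_H\otimes\id)\alpha$ and $[C^r_0(H)_1\alpha(A)]=C^r_0(H)\otimes A$. The last condition is called continuity. It implies weak continuity, which means $L(\alpha(A))=A$. A multiplier $m\in\M(A)$ is \emph{fixed} if $\alpha(m)=1\otimes m$.

For $\jmath:F\to H$, the restriction $\jmath^*A=(A,\jmath^*\alpha)$ is the left $F$-C*-algebra determined by
\begin{equation}\label{eq:res}
(\id\otimes\alpha)\jmath^*\alpha=(\jmath^*\Delta_H\otimes\id)\alpha.
\end{equation}
This equation shows that fixed multipliers stay fixed, and equivariant $*$-homomorphisms stay equivariant, under restriction.

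\subsection{Regularity}

The quantum group $G$ is regular if $L(\Sigma W^G)=\K(G)$, where $\Sigma$ is the flip; it makes no difference which leg is sliced. In this case
\begin{gather}
[\K(G)_1V^GC^r_0(G)_2]=\K(G)\otimes C^r_0(G),
\qquad
[\K(G)_2V^{G*}\K(G)_1]=\K(G)\otimes\K(G),\label{eq:R1}\\
[UC^r_0(G)U^*\,C^r_0(\hat G)]=\K(G).\label{eq:R2}
\end{gather}
See \cite[Propositions~3.2 and~3.6]{BS} and \cite[Proposition~2.6]{BSV}. The following is the computation behind \cite[Proposition~5.8]{BSV}.

\begin{lem}\label{lem:regular}
Let $B$ be a C*-algebra, put $\K=\K(\HC)$, and let $u\in\M(\K\otimes B)$ be a unitary with $[\K_1uB_2]=\K\otimes B$. For every set $Z$ of operators $\HC\otimes\HC'\to\HC\otimes\HC''$,
\[
[L(u_{12}Z_{13}u_{12}^*)\,(B\otimes1)]=B\otimes L(Z).
\]
\end{lem}

\begin{proof}
We have
\[
[\K_1u_{12}Z_{13}u_{12}^*\K_1B_2]=[\K_1u_{12}Z_{13}\K_1B_2]=[\K_1u_{12}B_2Z_{13}\K_1]=[\K_1B_2Z_{13}\K_1].
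\]
Now apply \eqref{eq:slice}.
\end{proof}

When $G$ is regular, \eqref{eq:R1} shows that the lemma applies to $(u,B)=(V^G,C^r_0(G))$ and to $(u,B)=(V^{G*}_{21},\K(G))$.

\section{Induced coactions and slices}\label{sec:formal}

Let $\phi:H\to G$ be a homomorphism and $A$ a C*-algebra. For an element $y$ and a subset $Y$ of $\M(\K(G)\otimes A)$, put
\[
\Gamma^\phi(y):=V^\phi_{12}y_{13}V^{\phi*}_{12},
\qquad
S^\phi(Y):=L(\Gamma^\phi(Y))\subset\M(C^r_0(H)\otimes A).
\]
We write $\Gamma^G$ and $S^G$ when $\phi=\id_G$. Thus $\Gamma^G=\Delta_G\otimes\id$ on $\M(C^r_0(G)\otimes A)$. Equations \eqref{eq:P1} and \eqref{eq:P2} give
\begin{align}
(\id\otimes\Gamma^H)\Gamma^\phi(y)&=V^\phi_{12}\Gamma^\phi(y)_{134}V^{\phi*}_{12},\label{eq:G1}\\
(\id\otimes\Gamma^\phi)\Gamma^G(y)&=V^G_{12}\Gamma^\phi(y)_{134}V^{G*}_{12}.\label{eq:G2}
\end{align}
We call $Y$ \emph{non-degenerate} if $[Y(L^2(G)\otimes A)]=L^2(G)\otimes A$. For a C*-subalgebra this is the usual notion.

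The next definition is \cite[Definition~3.2]{Kitamura}, which extends the characterization in \cite[Theorem~7.2]{Vaes}.

\begin{defn}\label{def:ind}
For a left $H$-C*-algebra $(A,\alpha)$, put
\[
\N_\phi(A):=\{x\in\M(\K(G)\otimes A)\mid\Gamma^\phi(x)=(\id\otimes\alpha)(x)\},
\qquad
\WInd_\phi A:=\N_\phi(A)\cap(C^r_0(G)'\otimes1)'.
\]
An \emph{induced coaction of $A$ along $\phi$} is a C*-algebra $C$ with these properties.
\begin{enumerate}
\item[(i)] $C\subset\WInd_\phi A$, and $C$ is non-degenerate.
\item[(ii)] $\Gamma^G$ restricts to a left $G$-coaction on $C$ that is weakly continuous, that is, $S^G(C)=C$.
\item[(iii)] $\Gamma^G$ maps $\WInd_\phi A$ into $\M(\K(G)\otimes C)$. On the unit ball, this map is continuous for the strict topologies of $\M(\K(G)\otimes A)$ and $\M(\K(G)\otimes C)$.
\end{enumerate}
\end{defn}

The following lemma is the argument of \cite[Remark~6.8]{Vaes} and \cite[Remark~3.3]{Kitamura}.

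\begin{lem}\label{lem:absorb}
Let $C$ be an induced coaction of $A$ along $\phi$, and let $X\subset\WInd_\phi A$ be a non-degenerate C*-subalgebra with $S^G(X)=X$. Then $[XC]=C=[CX]$.
\end{lem}

\begin{proof}
By (iii), $X=S^G(X)\subset\M(C)$. Let $(e_i)$ be an approximate unit of $X$ and $\omega$ a normal state. Then $e_i\to1$ strictly in $\M(\K(G)\otimes A)$. By (iii) again, the elements $(\omega\otimes\id)\Gamma^G(e_i)$ of $X$ tend to $1$ strictly in $\M(C)$.
\end{proof}

If $X$ is itself an induced coaction, we get $C=[XC]=X$. Hence there is at most one induced coaction, and it is denoted by $\Ind_\phi A$.

\begin{lem}\label{lem:S}
Let $Y\subset\M(\K(G)\otimes A)$.
\begin{enumerate}
\item $S^H(S^\phi(Y))=S^\phi(Y)$.
\item If $Y$ is non-degenerate, so is $S^\phi(Y)$.
\item If $A$ is a left $H$-C*-algebra and $Y\subset\N_\phi(A)$, then $S^G(Y)\subset\WInd_\phi A$.
\end{enumerate}
\end{lem}

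\begin{proof}
For (1), slice the first two legs of \eqref{eq:G1}; conjugation by $V^\phi_{12}$ only permutes the normal functionals on these legs. For (2), since $V^\phi$ is unitary, $\Gamma^\phi(Y)$ acts non-degenerately on $L^2(G)\otimes L^2(H)\otimes A$. Now pair the first leg with vectors of $L^2(G)$. For (3), if $y\in\N_\phi(A)$, then the right side of \eqref{eq:G2} equals $(\id\otimes\id\otimes\alpha)\Gamma^G(y)$. Slicing gives $S^G(Y)\subset\N_\phi(A)$. Moreover $S^G(Y)\subset\M(C^r_0(G)\otimes A)$, so it commutes with $C^r_0(G)'\otimes1$.
\end{proof}

\section{Existence along a proper homomorphism}\label{sec:proper}

\begin{defn}[{\cite[Definition~4.1]{Kitamura}}]
A homomorphism $\phi:H\to G$ is \emph{proper} if its dual is implemented by a normal unital $*$-homomorphism $\hat\phi^r:L^\infty(\hat H)\to L^\infty(\hat G)$.
\end{defn}

In this case $\rho:=\hat J^G\hat\phi^r(\hat J^H\,\cdot\,\hat J^H)\hat J^G$ is a normal unital representation of $L^\infty(\hat H)'$ on $L^2(G)$, and $V^\phi=(\rho\otimes\id)V^H$.

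Throughout this section $\phi$ is proper and $G$ is regular. We write $\K=\K(G)$ and $V=V^G$, and define
\begin{gather*}
\I:=\{v\in\B(L^2(H),L^2(G))\mid V^\phi v_1=v_1V^H\},\\
\gamma(v):=V_{12}v_2V^{\phi*}_{12},
\qquad
I:=L(\gamma(\I)).
\end{gather*}
Here $\gamma(v)$ maps $L^2(G)\otimes L^2(H)$ to $L^2(G)\otimes L^2(G)$. For a left $H$-C*-algebra $(A,\alpha)$, we put
\[
D_A:=[I_1\alpha(A)I_1^*]\subset\M(\K\otimes A).
\]

\begin{lem}\label{lem:I}
\begin{enumerate}
\item $I\subset\I$ and $[IL^2(H)]=L^2(G)$.
\item $[\gamma(I)\K_1]=\K\otimes I$.
\item $D_A$ is a non-degenerate self-adjoint subspace of $\N_\phi(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $v\in\I$, equations \eqref{eq:P2} and \eqref{eq:P1} give
\[
V^\phi_{23}\gamma(v)_{12}
=V_{12}V^\phi_{13}V^\phi_{23}v_2V^{\phi*}_{12}
=V_{12}v_2V^\phi_{13}V^H_{23}V^{\phi*}_{12}
=\gamma(v)_{12}V^H_{23}.
\]
Slicing the first leg gives $I\subset\I$. Being normal, $\rho$ is contained in a multiple of the identity representation of $L^\infty(\hat H)'$. Hence $[\I L^2(H)]=L^2(G)$; this is the only use of properness. It follows that the ranges of the operators $\gamma(v)$ span a dense subspace of $L^2(G)\otimes L^2(G)$, and so $[IL^2(H)]=L^2(G)$.

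(2) Exchanging legs $1$ and $2$ in \eqref{eq:P2} gives $V^\psi_{23}V^\psi_{13}=V_{21}^*V^\psi_{13}V_{21}$ for $\psi=\id_G$ and for $\psi=\phi$. Therefore
\[
(\id\otimes\gamma)\gamma(v)=V_{23}V_{13}v_3V^{\phi*}_{13}V^{\phi*}_{23}=V_{21}^*\gamma(v)_{13}V_{21}.
\]
Thus $\gamma(I)=L(V_{21}^*\gamma(\I)_{13}V_{21})$, and Lemma~\ref{lem:regular} applies.

(3) For $v,w\in I$ and $a\in A$, part (1) gives
\[
\Gamma^\phi(v_1\alpha(a)w_1^*)=v_1V^H_{12}\alpha(a)_{13}V^{H*}_{12}w_1^*=(\id\otimes\alpha)(v_1\alpha(a)w_1^*).
\]
Letting $a$ run through an approximate unit, we see that $[D_A(L^2(G)\otimes A)]$ contains $[II^*L^2(G)]\otimes A$. This is all of $L^2(G)\otimes A$ by (1), because $vv^*$ and $v$ have the same closed range.
\end{proof}

\begin{thm}\label{thm:existence}
Let $\phi:H\to G$ be a proper homomorphism of locally compact quantum groups with $G$ regular. For every left $H$-C*-algebra $(A,\alpha)$, the induced coaction exists and is continuous, and
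\[
\Ind_\phi A=S^G\bigl([I_1\alpha(A)I_1^*]\bigr).
\]
\end{thm}

\begin{proof}
Put $D=D_A$ and $C=S^G(D)$. By Lemmas~\ref{lem:S} and~\ref{lem:I}, $C$ is a non-degenerate closed self-adjoint subspace of $\WInd_\phi A$ with $S^G(C)=C$.

For $v,w\in I$ and $\omega\in\B(L^2(G))_*$, define bounded linear maps
\begin{align*}
\Phi_{v,w}&:\K\otimes A\to\K\otimes D,
&\Phi_{v,w}(z)&:=\gamma(v)_{12}\,(\id\otimes\alpha)(z)\,w_2^*,\\
\Psi_\omega&:\K\otimes D\to\K\otimes C,
&\Psi_\omega(z)&:=(\id\otimes\omega\otimes\id\otimes\id)\bigl(V_{12}^*\,(\id\otimes\Gamma^G)(z)\bigr).
\end{align*}
By Lemma~\ref{lem:I}(2), the closed span of the ranges of the $\Phi_{v,w}$ is exactly $\K\otimes D$. By \eqref{eq:R1},
\[
[\K_2V_{12}^*\K_1\Gamma^G(D)_{234}\K_2]=[\K_1\K_2\Gamma^G(D)_{234}\K_2].
\]
So, by \eqref{eq:slice} for the second leg, the closed span of the ranges of the $\Psi_\omega$ is exactly $\K\otimes C$.

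Let $x\in\N_\phi(A)$. Since $x_{13}$ commutes with $v_2$,
\[
\Gamma^G(x)\gamma(v)_{12}=V_{12}v_2x_{13}V^{\phi*}_{12}=\gamma(v)_{12}\Gamma^\phi(x)=\gamma(v)_{12}(\id\otimes\alpha)(x).
\]
Hence $\Gamma^G(x)\Phi_{v,w}(z)=\Phi_{v,w}(xz)$. Next, \eqref{eq:G1} for $\id_G$ reads
\[
\Gamma^G(x)_{134}V_{12}^*=V_{12}^*\,(\id\otimes\Gamma^G)\Gamma^G(x).
\]
Hence $\Gamma^G(x)\Psi_\omega(z)=\Psi_\omega(\Gamma^G(x)z)$ for $z\in\K\otimes D$. Together these give
\begin{equation}\label{eq:key}
\Gamma^G(x)\,\Psi_\omega\Phi_{v,w}(z)=\Psi_\omega\Phi_{v,w}(xz)
\qquad(x\in\N_\phi(A),\ z\in\K\otimes A).
\end{equation}

The elements $\Psi_\omega\Phi_{v,w}(z)$ span a dense subspace of $\K\otimes C$, so $\Gamma^G(x)(\K\otimes C)\subset\K\otimes C$. Taking $x\in D$ and slicing, we get $CC\subset C$. Thus $C$ is a C*-algebra and (i) holds. Since $\N_\phi(A)$ is self-adjoint, we also get $\Gamma^G(x)\in\M(\K\otimes C)$. If a bounded net $(x_i)$ in $\N_\phi(A)$ tends strictly to $0$, then \eqref{eq:key} shows that $\Gamma^G(x_i)c$ and $\Gamma^G(x_i^*)c$ tend to $0$ in norm for every $c\in\K\otimes C$. This proves (iii).

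Finally, $\Gamma^G(C)=L(V_{12}\Gamma^G(D)_{134}V_{12}^*)$ by \eqref{eq:G1}. Lemma~\ref{lem:regular} therefore gives $[\Gamma^G(C)C^r_0(G)_1]=C^r_0(G)\otimes C$. As $\Gamma^G=\Delta_G\otimes\id$ on $C$, it is a continuous coaction, and (ii) holds.
\end{proof}

The formula lets us recover \cite[Example~3.5(2)]{Kitamura}, which will be the starting point for base change.

\begin{cor}\label{cor:CH}
$\Ind_\phi C^r_0(H)=\Gamma^\phi(C^r_0(G))$.
\end{cor}

\begin{proof}
By \eqref{eq:G2}, $S^G(\Gamma^\phi(Y))=\Gamma^\phi(S^G(Y))$ for $Y\subset\B(L^2(G))$. Put $Z=[IC^r_0(H)I^*]$. Since $v_1\Delta_H(f)w_1^*=\Gamma^\phi(vfw^*)$, the theorem gives $\Ind_\phi C^r_0(H)=\Gamma^\phi(S^G(Z))$. In particular $Z\neq0$, so $[S^G(Z)C^r_0(G)]=C^r_0(G)$ by Lemma~\ref{lem:regular}.

The non-degenerate C*-algebra $X=\Gamma^\phi(C^r_0(G))$ lies in $\WInd_\phi C^r_0(H)$ by \eqref{eq:P1}. It satisfies $S^G(X)=X$, because $S^G(C^r_0(G))=C^r_0(G)$. By Lemma~\ref{lem:absorb},
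\[
\Ind_\phi C^r_0(H)=[(\Ind_\phi C^r_0(H))X]=\Gamma^\phi([S^G(Z)C^r_0(G)])=X.\qedhere
\]
\end{proof}

\section{The base change formula}\label{sec:basechange}

We now work under the hypotheses of \cite[Theorem~5.3]{Kitamura}.

\begin{condition}\label{cond}
The square \eqref{eq:square} consists of regular locally compact quantum groups, $\phi\jmath=\imath\theta$, and $\phi$ and $\theta$ are proper. There is a $*$-isomorphism $\delta:C^r_0(G)\to\Ind_\theta\jmath^*C^r_0(H)$ such that
\[
\delta\lambda_G=(\lambda_E\imath^u\otimes\lambda_H\phi^u)\Delta^u_G.
\]
\end{condition}

\begin{thm}\label{thm:basechange}
Assume Condition~\ref{cond}. For every left $H$-C*-algebra $(A,\alpha)$, the map
\[
\Theta_A:=(\id\otimes\alpha)^{-1}(\delta\otimes\id):\imath^*\Ind_\phi A\to\Ind_\theta\jmath^*A
\]
is a well-defined $E$-equivariant $*$-isomorphism. In particular, the statement for all $A$ and the statement for $A=\C$ are equivalent, and both hold.
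\end{thm}

The formula for $\delta$ shows that it is non-degenerate as a map into $\M(C^r_0(E)\otimes C^r_0(H))$. Applying the formula to $\mathbb V$, and using the coassociativity of $\Delta^u_G$, we get
\begin{equation}\label{eq:delta}
\begin{gathered}
(\id\otimes\delta)V^G=V^\imath_{12}V^\phi_{13},\\
(\Delta_E\otimes\id)\delta=(\id\otimes\delta)\imath^*\Delta_G,
\qquad
(\id\otimes\Delta_H)\delta=(\delta\otimes\id)\Gamma^\phi\quad\text{on }C^r_0(G).
\end{gathered}
\end{equation}
Let $I$ and $I'$ be the spaces attached to $\phi$ and $\theta$ in Section~\ref{sec:proper}. We shall compare
\begin{equation}\label{eq:RR}
R(A):=S^\imath([I_1\alpha(A)I_1^*])
\quad\text{and}\quad
R'(A):=\Ind_\theta\jmath^*A=S^E([I'_1\,(\jmath^*\alpha)(A)\,I_1'^*]).
\end{equation}
Parts (1) and (2) of the next lemma refine \cite[Lemma~5.2(1)]{Kitamura}.

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item $\Theta_A$ is a $*$-isomorphism of $\Ind_\phi A$ onto $R(A)$ that intertwines $\imath^*\Delta_G\otimes\id$ with $\Delta_E\otimes\id$.
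\item $[R(A)R'(A)]=R'(A)=[R'(A)R(A)]$.
\item $R(C^r_0(H))=R'(C^r_0(H))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $y\in D_A\subset\N_\phi(A)$, the first identity in \eqref{eq:delta} gives
\[
(\id\otimes\delta\otimes\id)\Gamma^G(y)=V^\imath_{12}\Gamma^\phi(y)_{134}V^{\imath*}_{12}=(\id\otimes\id\otimes\alpha)\Gamma^\imath(y).
\]
The maps $\delta\otimes\id$ and $\id\otimes\alpha$ are injective $*$-homomorphisms. So slicing yields $(\delta\otimes\id)\Ind_\phi A=(\id\otimes\alpha)R(A)$. Equivariance follows from the second identity in \eqref{eq:delta}.

(2) By Lemma~\ref{lem:S}, the C*-algebra $R(A)\subset\M(C^r_0(E)\otimes A)$ is non-degenerate and satisfies $S^E(R(A))=R(A)$. In view of Lemma~\ref{lem:absorb}, it remains to check that $R(A)\subset\N_\theta(\jmath^*A)$. Since $\delta$ takes values in $\N_\theta(\jmath^*C^r_0(H))$, we have $\Gamma^\theta\delta=(\id\otimes\jmath^*\Delta_H)\delta$. For $x\in R(A)$, the element $(\id\otimes\alpha)(x)$ lies in the range of $\delta\otimes\id$. Hence, by \eqref{eq:res},
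\[
(\id\otimes\id\otimes\alpha)\Gamma^\theta(x)
=(\id\otimes\jmath^*\Delta_H\otimes\id)(\id\otimes\alpha)(x)
=(\id\otimes\id\otimes\alpha)(\id\otimes\jmath^*\alpha)(x).
\]
We conclude by the injectivity of $\alpha$.

(3) The last identity in \eqref{eq:delta} says that $\Theta_{C^r_0(H)}\Gamma^\phi=\delta$ on $C^r_0(G)$. By Corollary~\ref{cor:CH} and Condition~\ref{cond}, $R(C^r_0(H))=\delta(C^r_0(G))=R'(C^r_0(H))$.
\end{proof}

The operations in \eqref{eq:RR} and in Theorem~\ref{thm:existence}, apart from the coaction itself, do not touch the leg of $A$. So for $T=R$, $R'$ or $\Ind_\phi$ we have the following two rules, in which $m\in\M(A)$ is identified with $1\otimes m$.
\begin{enumerate}
\item[(N1)] A fixed projection $p\in\M(A)$ multiplies $T(A)$, and $T(pAp)=pT(A)p$.
\item[(N2)] Suppose that $A=[\pi(A_0)M]$, where $\pi:A_0\to\M(A)$ is a non-degenerate equivariant $*$-homomorphism and $M\subset\M(A)$ consists of fixed elements. Then $T(A)=[(\id\otimes\pi)(T(A_0))\,M]$.
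\end{enumerate}

Fix $(A,\alpha)$. Put $\HC=L^2(H)\oplus\C$ and $B=\K(\HC)\otimes A$. Let $p,q\in\M(B)$ be the projections given by the summands $L^2(H)$ and $\C$. With $u=V^H\oplus1\in\M(\K(\HC)\otimes C^r_0(H))$, define
\[
\beta(k\otimes a):=u_{21}^*\,k_2\,\alpha(a)_{13}\,u_{21}\in\M(C^r_0(H)\otimes\K(\HC)\otimes A).
\]
This extends to a coaction of $H$ on $B$, because $(\id\otimes\Delta_H)u=u_{12}u_{13}$. The first identity in \eqref{eq:R1} for $H$ gives $[C^r_0(H)_1u_{21}^*\K(\HC)_2]=C^r_0(H)\otimes\K(\HC)$. Together with the continuity of $\alpha$, this shows that $\beta$ is continuous. The projections $p$ and $q$ are fixed, and $qBq=A$ as left $H$-C*-algebras.

\begin{lem}\label{lem:linking}
\begin{enumerate}
\item $R(pBp)=R'(pBp)$.
\item The C*-algebra $C=\Ind_\phi B$ satisfies $qC=[qCpC]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $pBp=\K(H)\otimes A$. Put $\pi(f)=UfU^*\otimes1$ for $f\in C^r_0(H)$, where $U=\hat J^HJ^H$. By \eqref{eq:VW},
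\[
V^{H*}_{21}(UfU^*)_2V^H_{21}=U_2\Delta_H(f)U_2^*,
\]
so $\pi:C^r_0(H)\to\M(pBp)$ is equivariant. The elements of $C^r_0(\hat H)\otimes1$ are fixed, since they commute with $V^H_{12}$. The elements of $\alpha(A)$ are fixed, since $(\id\otimes\alpha)\alpha(a)=V^H_{12}\alpha(a)_{13}V^{H*}_{12}$. By the continuity of $\alpha$ and by \eqref{eq:R2},
\[
pBp=[\K(H)_1\alpha(A)]=[\pi(C^r_0(H))\,C^r_0(\hat H)_1\alpha(A)].
\]
The claim now follows from (N2) and Lemma~\ref{lem:compare}(3).

(2) Regard $\xi\in L^2(G)$ as an operator $\C\to L^2(G)$. For $v\in I$, put
\[
e(\xi,v):=\xi_2^*V^G_{21}v_2:L^2(G)\otimes L^2(H)\to L^2(G)\otimes\C.
\]
After tensoring with $1_A$, this is an element of $q\M(\K(G)\otimes B)p$. Let $\E$ be the closed span of these elements. For $\psi=\phi$ or $\id_G$, equation \eqref{eq:P2} gives
\[
\Gamma^\psi(e(\xi,v))=\xi_3^*V^G_{31}V^\psi_{32}v_3.
\]
For $\psi=\phi$, the right side is $e(\xi,v)_{13}V^H_{32}=(\id\otimes\beta)(e(\xi,v))$. Thus $\E\subset\N_\phi(B)$. For $\psi=\id_G$, its slices on the first leg are the elements $e(f^*\xi,v)$ with $f=(\id\otimes\omega)V^G$. These $f$ act non-degenerately, so $S^G(\E)=\E$. By Lemma~\ref{lem:S}(3), $\E\subset\WInd_\phi B$, and then (iii) gives $\E=S^G(\E)\subset\M(C)$.

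The products $e(\xi,v)e(\eta,w)^*$ are the slices of $\Gamma^G(vw^*)$ by vector functionals, tensored with $q$. So $[\E\E^*]=(\Ind_\phi\C)\otimes q$ by Theorem~\ref{thm:existence}. Applying Lemma~\ref{lem:absorb} to $(\Ind_\phi\C)\otimes1_B$, we obtain
\[
qC=[\E\E^*C]\subset[\E pC]\subset[CpC].
\]
The last inclusion holds because the ideal $[CpC]$ contains $pC$ and is stable under $\M(C)$. Hence $qC=[qCpC]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basechange}]
By Lemma~\ref{lem:compare}(1), we have to show that $R(A)=R'(A)$. Write $R=R(B)$ and $R'=R'(B)$. By (N1), the goal is $qRq=qR'q$, and Lemma~\ref{lem:linking}(1) says that $pRp=pR'p$. The isomorphism $\Theta_B$ commutes with multiplication by the fixed projections $p$ and $q$. So Lemma~\ref{lem:linking}(2) gives $qR=[qRpR]$, and by taking adjoints $Rq=[RpRq]$. Also $R'=[RR'R]$ by Lemma~\ref{lem:compare}(2). Therefore
\[
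qR'q=[qR\,R'\,Rq]=[qRp\,(RR'R)\,pRq]=[qR\,(pR'p)\,Rq]=[qR\,(pRp)\,Rq]=qRq.\qedhere
\]
\end{proof}

\end{document}
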